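\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\ga}{\gamma}
\newcommand{\ze}{\zeta}
\newcommand{\ka}{\kappa}
\newcommand{\vth}{\vartheta}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\lev}{\operatorname{lev}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\D}{\mathsf D}
\newcommand{\B}{\mathcal B}
\newcommand{\rt}{\mathsf r}

\title[Rogers--Ramanujan type sums for diagonal cosets]
{Rogers--Ramanujan type sums for diagonal cosets with arbitrary highest weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
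\maketitle
{\em\small Key words: coset characters; Rogers--Ramanujan identities;
$q$-Hermite polynomials; Demazure operators; rigged configurations;
$W$-algebras.}
\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

Cherednik and Feigin \cite{CF} expanded any product of level-one theta
functions in the $q$-Hermite polynomials. The coefficient at a minuscule or
zero weight is a multiple sum of Rogers--Ramanujan type. It is the character
of a coset space
\begin{equation}\label{coset}
\operatorname{Hom}_{\hat{\mathfrak g}}(L,\,M_1\otimes\cdots\otimes M_p),
\end{equation}
where all $M_j$ have level one and the highest weight of $L$ has minuscule or
zero finite part. For $E_8$ this gives a single character for each $p$.

We obtain such a sum for \emph{every} space \eqref{coset}. The $p+1$
irreducible integrable modules have arbitrary highest weights, the levels of
the $M_j$ are arbitrary, and the root systems are those of \cite{CF}. The sum
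has no signs, and its exponent is the quadratic form of \cite{CF}. Each of
the $p+1$ modules restricts the range of summation by one family of
inequalities. If the inequalities for $L$ are dropped, the same sum gives the
$q$-Hermite expansion of an arbitrary product of characters. See
Theorem \ref{MAIN}.

The lowest terms of these sums are all the tensor product multiplicities of
all simple Lie algebras. Another application is a formula without signs for
every character of the minimal series of the simply-laced $W$-algebras,
unitary or not.

\subsection{Known coset formulas}
The search for fermionic formulas for coset characters goes back to
\cite{KKMM}; see \cite{Sch} for $A_1$. Products of vacuum characters were
treated in \cite{HKOTY,HKOTT} as limits of fermionic forms. In type $A$,
Schilling and Shimozono \cite{SS} described the level-restricted rigged
configurations. They derived the characters of \eqref{coset} for $p=2$ and
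certain triples of weights, and conjectured a skew version that would reach
more triples. The path model \cite{Lit} counts all the multiplicities, but
does not give $q$-series of this form.

The theorem of \cite{CF} was extended to nonsymmetric polynomials in
\cite{CK}, still for level-one factors. Kato and Loktev \cite{KL} interpreted
the $q$-Hermite coefficients of a single character by a filtration with
global Weyl modules. We know of no earlier fermionic formula for
\eqref{coset} with three arbitrary weights, even for $A_2$.

\subsection{The method}
In \cite{CF} the factors are added one at a time. This still works at higher
levels, but it does not isolate $L$: the condition for $L$ involves all the
summation variables at once. The difficulty is to impose it without
disturbing the conditions for the $M_j$.

We do this with a bijection of Robinson--Schensted type. It splits a
two-sided configuration, called a bridge, into two rigged configurations in
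the sense of \cite{KKR}. The main point is that it conserves a large family
of minima over subconfigurations, and the conditions for the $M_j$ can be
read from these minima. In type $A$, minima of this kind are the
ultradiscrete tau functions of Kuniba, Sakamoto and Yamada \cite{KSY}. The
construction is the same for all root systems and uses no crystals.

\subsection{The scope}
As in \cite{CF}, we do not treat $A_{2n}^{(2)}$ or the untwisted systems that
are not simply-laced. The summation runs over partitions subject to
inequalities. We do not claim that it reduces to a single product of
$q$-binomial coefficients for general weights.

\section{Theta-products of arbitrary levels}

Let $R\subset\mathbb R^n$ be a reduced irreducible root system. We write $W$
for its Weyl group, $w_0$ for the longest element, $\al_a$ and $\om_a$ for
the simple roots and fundamental weights, and $\rho=\sum\om_a$. The root and
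weight lattices are $Q\subset P$, with cones $Q_+$ and $P_+$. We put
$x^2=(x,x)$ and normalize the form by $\al^2=2$ for short roots. Let
$d_\al=\al^2/2$, $q_\al=q^{d_\al}$, $d_a=d_{\al_a}$ and $q_a=q_{\al_a}$.

For $x\in Q$ we write $x=\sum x^a\al_a$. Inequalities, maxima and minima in
$Q$ refer to these coordinates. The highest short root $\vth$ is the least
nonzero element of $Q\cap P_+$. For $b\in P_+$, let $\chi_b$ be the Weyl
character and put
\[
b^\iota=-w_0(b),\qquad
(q)_b=\prod_{a=1}^n\prod_{j=1}^{(b,\al_a^\vee)}(1-q_a^j).
\]

\subsection{Characters and inner products}
The affine algebra $\hat{\mathfrak g}$ has real roots $\al+d_\al j\delta$
$(j\in\Z)$, and $\al_0=\delta-\vth$. So it is simply-laced untwisted, or of
type $A_{2n-1}^{(2)}$, $D_{n+1}^{(2)}$, $E_6^{(2)}$ or $D_4^{(3)}$. We set
$X_b=e^b$ and $q=e^{-\delta}$.

The irreducible integrable modules of level $\ell$ are indexed by
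$P_+^\ell=\{\la\in P_+ : (\la,\vth)\le\ell\}$. Their characters are
normalized by $\ch_{\ell,\la}=\chi_\la+O(q)$, and we put
\[
\Theta_{\ell,\la}=q^{\la^2/2}\ch_{\ell,\la}.
\]
At level one these are the factors used in \cite{CF}:
\[
\Theta_{1,\la}=\prod_a(q_a;q_a)_\infty^{-1}\sum_{b\in\la+Q}q^{b^2/2}X_b .
\]

Let $[f]$ be the constant term in $X$ of $f\mu_\circ$, where
\[
\mu_\circ=\prod_a(q_a;q_a)_\infty
\prod_{\al>0}(X_{-\al};q_\al)_\infty(q_\al X_\al;q_\al)_\infty
\]
is the Weyl--Kac denominator. The Weyl--Kac formula \cite{Kac} gives
\begin{equation}\label{WK}
[X_{-\ka}\ch_{\ell,\la}]=[\chi_{\ka^\iota}\ch_{\ell,\la}]=\delta_{\ka\la}
\qquad(\ka,\la\in P_+^\ell).
\end{equation}

We index the $q$-Hermite polynomials $P_b$ by dominant weights; \cite{CF}
uses antidominant ones. We need two formulas from \cite[Section 1.4]{CF}:
\begin{equation}\label{inner}
[P_cP_{b^\iota}]=\delta_{bc}\,(q)_b,\qquad
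[P_cP_{b^\iota}\Theta_{1,\la}]=
\begin{cases}q^{(b-c)^2/2}&\text{if }b-c\in\la+Q,\\ 0&\text{otherwise.}\end{cases}
\end{equation}
By the first one, a $q$-series $f$ with $W$-invariant Laurent polynomial
coefficients equals $\sum_b[fP_{b^\iota}]\,P_b/(q)_b$.

\subsection{Patterns}
Fix levels $\ell_1,\dots,\ell_p\ge1$ and weights $\la_j\in P_+^{\ell_j}$. Let
$k_j=\ell_1+\dots+\ell_j$ and $\ell=k_p$. The indices $k_1,\dots,k_{p-1}$ are
called \emph{walls}. For a sequence $b_0=0,b_1,\dots,b_\ell$ in $P_+$, put
\[
g_i=\begin{cases}b_{i-1}-b_i+\la_j&\text{if }i=k_{j-1}+1,\\
b_{i-1}-b_i&\text{otherwise.}\end{cases}
\]
We require all $g_i$ to lie in $Q$. If $0<i<\ell$ is not a wall, we also
require $m_i=g_i-g_{i+1}\in Q_+$. At a wall we put $m_i^a=\infty$ for all $a$.

A \emph{pattern} is such a sequence together with a multiset of $m_i^a$
\emph{labels} for each $0<i<\ell$ and each $a$. The labels are integers from
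$0$ to $(b_i,\al_a^\vee)$, and only finitely many are nonzero. Subtracting a
label from $(b_i,\al_a^\vee)$ gives its \emph{colabel}. The \emph{energy} of
a pattern is
\[
\mathcal E=\frac12\sum_{i=1}^\ell(b_i-b_{i-1})^2
+\sum_{i,a}d_a\cdot(\text{sum of the labels at }(i,a)).
\]
There are finitely many patterns of bounded energy. Summing freely over the
labels gives $1/(q)_{b_i}$ at a wall and $q$-binomial coefficients elsewhere.

For $x\in Q$ with $0\le x\le m_i$, let
\[
\psi_i(x)=\sum_a d_a\cdot(\text{sum of the $x^a$ smallest labels at }(i,a)).
\]
Define $\bar\psi_i(x)$ in the same way from the colabels. For other $x$, both
are $+\infty$. We consider the following conditions, each required for all
$x_i\in Q$:
\begin{align}
\frac12\sum_{k_{j-1}<i\le k_j}x_i^2+\sum_{k_{j-1}<i<k_j}\psi_i(x_i-x_{i+1})
&\ \ge\ (\la_j,x_{k_{j-1}+1}),\tag{$A_j$}\\
\frac12\sum_{0<i\le\ell}x_i^2+\sum_{0<i<\ell}\bar\psi_i(x_{i+1}-x_i)
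&\ \ge\ (b_\ell,x_\ell).\tag{$B$}
\end{align}
Only finitely many $x$ can violate them. Taking all $x_i=\vth$ in $(B)$ gives
$b_\ell\in P_+^\ell$. We write $(A)$ for $(A_1),\dots,(A_p)$ together.

\subsection{Main results}

\begin{theorem}\label{MAIN}
For any levels $\ell_j$ and any $\la_j\in P_+^{\ell_j}$,
\begin{align}
\prod_{j=1}^p\Theta_{\ell_j,\la_j}
&=\sum_{(A)}q^{\mathcal E}\,\frac{P_{b_\ell}}{(q)_{b_\ell}}\label{main1}\\
&=\sum_{(A),(B)}q^{\mathcal E}\,\ch_{\ell,b_\ell},\label{main2}
\end{align}
where the sums are over the patterns satisfying the indicated conditions.
\end{theorem}

\noindent{\bf Coset characters.}
Comparing coefficients in \eqref{main2} gives the following.

\begin{corollary}\label{COR}
Let $\ka\in P_+^\ell$. The character of \eqref{coset} for the weights
$\ka;\la_1,\dots,\la_p$, multiplied by $q^{\sum\la_j^2/2}$, is
\[
\Xi^\ka_{\la_1,\dots,\la_p}(q)
=\Bigl[X_{-\ka}\prod_{j=1}^p\Theta_{\ell_j,\la_j}\Bigr]
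=\sum_{(A),(B),\ b_\ell=\ka}q^{\mathcal E}.
\]
The number of these patterns with $\mathcal E=\sum\la_j^2/2$ is the
multiplicity of $\chi_\ka$ in $\chi_{\la_1}\cdots\chi_{\la_p}$.
\end{corollary}

If $\la$ is minuscule or zero, then $x^2/2\ge(\la,x)$ on $Q$. So $(A)$ holds
automatically when all $\ell_j=1$. In that case every $0<i<\ell$ is a wall,
and \eqref{main1} is Theorem 1.2 of \cite{CF}. Likewise $(B)$ is automatic
when $\ka$ is minuscule or zero.

\section{Bridges and their conserved minima}

\subsection{Rigged configurations}
A \emph{tilt} is a sequence $t=(t_1,t_2,\dots)$ with all $t_i$ and
$t_i-t_{i+1}$ in $P_+$. The constant tilts $0$ and $\vth$ are examples. A
\emph{source} of width at most $\ell$ is a tilt $N$ with $N_i=0$ for
$i>\ell$. We write $c^{[k]}$ for the source $(c,\dots,c,0,\dots)$ with $k$
entries $c$.

A \emph{string} $(a,l,j)$ has a color $a$, a length $l\ge0$ and a label
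$j\ge0$. Given a source $N$ and a finite multiset $Y$ of strings, put
\begin{gather*}
\ga_i(Y)=\sum_{(a,l,j)\in Y,\ l\ge i}\al_a,\qquad
b_i(Y)=\sum_{k=1}^i\bigl(N_k-\ga_k(Y)\bigr),\qquad \wt Y=b_\infty(Y),\\
E(Y)=E_N(Y)=\frac12\sum_{i\ge1}\bigl(N_i-\ga_i(Y)\bigr)^2+\sum_{(a,l,j)\in Y}d_aj.
\end{gather*}
The colabel of $(a,l,j)\in Y$ is $J=(b_l(Y),\al_a^\vee)-j$. We call $Y$ a
\emph{rigged configuration} if all lengths are positive, all $b_i(Y)$ are
dominant and all colabels are nonnegative. There are finitely many of them
for each $N$. Expanding the squares gives
\begin{equation}\label{charge}
E(\emptyset)-E(Y)=\frac12\sum_{i\ge1}\ga_i(Y)^2+\sum_Y d_aJ,
\end{equation}
which is positive for a nonempty rigged configuration. For a tilt $t$, define
\begin{gather}
e_t(Y)=\min_{Z\subset Y}\Bigl(E(Z)+\sum_{i\ge1}(t_i,\ga_i(Z))\Bigr),\notag\\
\lev Y=\sum_i(N_i,\vth)+e_0(Y)-e_\vth(Y).\label{level}
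\end{gather}
Clearly $\lev Y\le\sum_i(N_i,\vth)$.

\subsection{Bridges and cuts}
Let $N,N'$ be sources of width at most $\ell$. A \emph{bridge} of width
$\ell$ consists of dominant weights $b_0,\dots,b_\ell$ with $b_0=b_\ell=0$
and a multiset $S$ of strings $(a,l,j)$ with $0<l<\ell$ and
$j\le(b_l,\al_a^\vee)$. We require, for $1\le i\le\ell$,
\[
g_i:=N_i-N'_{\ell+1-i}-(b_i-b_{i-1})\in Q,\qquad \ga_i(S)=g_i-g_\ell.
\]
The set of bridges is $\B_\ell=\B_\ell(N,N')$. The \emph{reflection} of a
string $(a,l,j)$ is $(a,\,\ell-l,\,(b_l,\al_a^\vee)-j)$.

Choose $Z\subset S$ and $z\in Q$. Let $Y$ consist of $Z$ and of $z^a$ strings
$(a,\ell,0)$ for each $a$. Let $Y'$ consist of the reflections of
$S\setminus Z$ and of $z'^a$ strings $(a,\ell,0)$, where
$z'=z-g_\ell-\ga_1(S\setminus Z)$. The pair $(Y,Y')$ is a \emph{cut} of the
bridge. We allow $z^a$ and $z'^a$ to be negative, since $\ga_i$, $b_i$ and
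$E$ still make sense. The source for $Y$ is $N$ and the source for $Y'$ is
$N'$. Then
\begin{equation}\label{glue}
\begin{gathered}
\ga_i(Y)-\ga_{\ell+1-i}(Y')=g_i,\qquad \wt Y=\wt Y'=:\ka,\\
b_i=b_i(Y)+b_{\ell-i}(Y')-\ka.
\end{gathered}
\end{equation}
Reflecting the whole bridge exchanges the roles of $Y$ and $Y'$.

A change of the cut adds the same $\xi_i$ to $\ga_i(Y)$ and to
$\ga_{\ell+1-i}(Y')$. The squares in $E(Y)-E(Y')$ then change by
$-\sum(b_i-b_{i-1},\xi_i)$, and the labels by $\sum(b_i,\xi_i-\xi_{i+1})$.
These changes cancel, so the difference depends only on the bridge $B$.
Taking $Y'=\emptyset$, we get
\begin{equation}\label{EB}
\begin{split}
E(B)&:=E(Y)-E(Y')\\
&=\frac12\sum_{i=1}^\ell
\Bigl((b_i-b_{i-1}+N'_{\ell+1-i})^2-N_i'^{\,2}\Bigr)+\sum_S d_aj.
\end{split}
\end{equation}

Let $e_t(B)$ be the minimum of $E(Y)+\sum(t_i,\ga_i(Y))$ over the cuts with
$z\ge0$, and define $\lev B$ by \eqref{level}. Define $e'_t(B)$ and $\lev'B$
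in the same way from $Y'$.

\begin{theorem}\label{RSK}
There is a bijection $B\mapsto(Y,Y')$ from $\B_\ell(N,N')$ to the pairs of
rigged configurations for $N$ and $N'$ such that
\[
\wt Y=\wt Y',\qquad \lev Y\le\ell,\qquad \lev Y'\le\ell.
\]
It satisfies $E(B)=E(Y)-E(Y')$, $e_0(B)=E(Y)$, $e'_0(B)=E(Y')$, and
\[
e_t(B)=e_t(Y)\quad\text{for every tilt }t.
\]
\end{theorem}

The rest of this section proves the theorem. We increase the width by one at
a time until the two sides separate.

\subsection{Optimal cuts}
A cut is \emph{optimal} if it minimizes $E(Y)$, or equivalently $E(Y')$. For
each color and length, $Z$ then takes the smallest labels. So an optimal cut
is determined by its \emph{profile} $\ga=(\ga_1(Y),\dots,\ga_\ell(Y))$.

\begin{lemma}\label{SUB}
Optimal cuts have $z,z'\ge0$. Among their profiles there is a least one and a
greatest one.
\end{lemma}
\begin{proof}
The least energy with profile $\ga$ is
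\[
\Phi(\ga)=\frac12\sum(N_i-\ga_i)^2+\sum\psi_i(\ga_i-\ga_{i+1}),
\]
where $\psi_i$ is formed from the labels of length $i$. Each $\psi_i$ is a
sum of convex functions of single coordinates, and $(\al_a,\al_{a'})\le0$ for
$a\ne a'$. Hence
\[
\Phi(\min(\ga,\tilde\ga))+\Phi(\max(\ga,\tilde\ga))\le\Phi(\ga)+\Phi(\tilde\ga).
\]
So the finite set of minimizers is closed under $\min$ and $\max$. For a
minimizer $\ga$ and $\tilde\ga=0$ we get $\Phi(\min(\ga,0))\le\Phi(0)$. Since
$N_i$ is dominant and $\psi_i\ge0$, this forces $\ga\ge0$. Thus
$z=\ga_\ell\ge0$, and $z'\ge0$ by symmetry.
\end{proof}

\noindent{\bf Swaps.}
Fix a cut $(Y,Y')$ with $z,z'\ge0$. A \emph{swap} is a pair $(U,U')$, where
$U\subset Y$, and $U'$ consists of strings of $Y'$ and any number of empty
strings $(a,0,0)$. We remove $U$ from $Y$ and add the reflections of $U'$,
discarding those of length zero. This produces exactly the cuts with $z\ge0$.
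The profile changes by
\begin{equation}\label{xi}
\xi_i^{(\ell)}=\ga_0(U')-\ga_{\ell+1-i}(U')-\ga_i(U),
\end{equation}
and $z'$ changes by $\xi_1^{(\ell)}$. By \eqref{glue}, $E(Y)$ changes by
\begin{equation}\label{Delta}
\Delta_\ell=\frac12\sum_{i=1}^\ell\bigl(\xi_i^{(\ell)}\bigr)^2
+\sum_{U\sqcup U'}d_aJ-(\ka,\ga_0(U')).
\end{equation}
Here the colabels are taken in $Y$ and $Y'$, and empty strings have $J=0$.
The last two terms are additive in the swap and do not depend on $\ell$.

\smallskip
\noindent{\bf Gluing.}
Let $Y,Y'$ be multisets of strings with lengths in $[1,\ell]$ and with the
same weight $\ka$. Let $J_a(l)$ be the least colabel in $Y$ of color $a$ and
length $l$. If there is no such string, put $J_a(l)=(b_l(Y),\al_a^\vee)$.
Define $J'_a$ from $Y'$, and set
\[
h_a(l,l')=J_a(l)+J'_a(l')-(\ka,\al_a^\vee).
\]
With $b_l$ as in \eqref{glue}, $h_a(l,\ell-l)$ equals $(b_l,\al_a^\vee)$ minus
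the largest labels of the corresponding strings of $Y$ and $Y'$. Therefore
\begin{equation}\label{fit}
h_a(l,\ell-l)\ge0\qquad\text{for all $a$ and }0\le l\le\ell
\end{equation}
holds if and only if $(Y,Y')$ is a cut of a bridge of width $\ell$ in which
$Z$ takes the smallest labels. This bridge is unique.

\begin{lemma}\label{MAXP}
For the least optimal cut of a bridge of width $k$, we have $h_a(l,l')\ge0$
when $l+l'=k+1$. For the greatest optimal cut, the same holds when
$l+l'=k-1$.
\end{lemma}
\begin{proof}
Consider $H(l,l')=h_a(l,l')+|l+l'-k|$ for $l,l'\ge0$. We restrict it to
$l+l'\ge k$ in the first case and to $l+l'\le k$ in the second. By
\eqref{fit}, $H\ge0$ on the line $l+l'=k$. It suffices to show that $H>0$ off
this line.

Suppose not. Since $h_a$ is bounded, $H$ has finitely many minimum points.
Take one farthest from the line; it is off the line and has $H\le0$. Call $l$
occupied if $l=0$ or $Y$ has a string of color $a$ and length $l$, and
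similarly for $l'$ and $Y'$.

If both are occupied, swap the two strings with the least colabels (take
$U=\emptyset$ if $l=0$). This swap has $\Delta_k=d_aH\le0$. It lowers the
profile in the first case and raises it in the second, a contradiction.

So assume that $l$ is not occupied. Then
\[
2b_l(Y)-b_{l-1}(Y)-b_{l+1}(Y)=(N_l-N_{l+1})-(\ga_l(Y)-\ga_{l+1}(Y))
\]
pairs nonnegatively with $\al_a$. Hence $2J_a(l)\ge J_a(l-1)+J_a(l+1)$. It
follows that both $(l\pm1,l')$ are minimum points, and one of them is farther
from the line.
\end{proof}

\subsection{Zigzags}
A \emph{zigzag} is a sequence $\ze_1,\dots,\ze_{2\ell+1}$ in $Q$ with
$\ze_{2i}\le\ze_{2i\pm1}$ and $\ze_{2\ell+1}\ge0$. It is \emph{closed} if
also $\ze_1\ge0$. For a tilt $t$, put $\tau_{2i-1}=\tau_{2i}=t_i$ and
\[
\rt_t(\ze)=\sum_x(-1)^{x+1}\bigl(\ze_x^2/2+(\tau_x,\ze_x)\bigr).
\]
A \emph{$t$-splitting} of $\ze$ is a decomposition $\ze=\ze'+\ze''$ into
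zigzags such that $(\ze'_x+\tau_x,\ze''_x)\ge0$ for all $x$. For instance,
$\ze=\min(\ze,0)+\max(\ze,0)$ is a $t$-splitting for every $t$.

\begin{lemma}\label{MOVE}
Let $\ze=u+v$ be a sum of zigzags. Assume that each coordinate $u^a$ is
constant on every interval where $v^a$ has no zeros.

(i) If $v\ge0$, there is a $t$-splitting with $u\le\ze'\le\ze$ and
$\rt_t(\ze')\le\rt_t(u)$.

(ii) If $v\le0$ and $v$ vanishes at both ends, there is a $t$-splitting with
$\ze\le\ze'\le u$ and $\rt_t(\ze')\ge\rt_t(u)$.
\end{lemma}
\begin{proof}
Let $I$ be a maximal interval where $v^a\ne0$, and put
$f_y=(u_y+\tau_y,\al_a^\vee)$. Since $u^a$ is constant on $I$, we have
$f_y\le f_{y'}$ whenever $y,y'\in I$ are adjacent and $y$ is odd.

In case (i) both ends of $I$ are odd. Hence
$\sum_{y\in I}(-1)^{y+1}f_y\le f_x$ for every $x\in I$. Suppose that $f_x<0$
for some $x\in I$, and move $\al_a1_I$ from $v$ to $u$. The hypotheses are
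preserved, and $\rt_t(u)$ changes by
\[
d_a\Bigl(1+\sum_{y\in I}(-1)^{y+1}f_y\Bigr)\le d_a(1+f_x)\le0.
\]

In case (ii) both ends of $I$ are even, so $\sum_{y\in I}(-1)^yf_y\ge f_x$
for every $x\in I$. If some $f_x>0$, move $-\al_a1_I$ from $v$ to $u$. The
hypotheses are again preserved, and $\rt_t(u)$ changes by at least
$d_a(f_x-1)\ge0$.

Each move decreases $\sum|v_x^a|$. When no move is possible, $u+v$ is a
$t$-splitting.
\end{proof}

A nonzero closed zigzag is \emph{indecomposable} if it has no $0$-splitting
into two nonzero closed zigzags.

\begin{lemma}\label{ZIG}
(i) Let $\ze$ be indecomposable, and let $d$ be the least $d_a$ with
$\ze^a\ne0$. Then either $\ze\ge0$ and $\rt_0(\ze)=d$, or $\ze\le0$ and
$\rt_0(\ze)=-d$.

(ii) Every zigzag $\ze\le0$ has a $t$-splitting with $\rt_t(\ze')\le0$ and a
$t$-splitting with $\rt_t(\ze')\ge0$.
\end{lemma}
\begin{proof}
(i) Splitting into negative and positive parts shows that $\ze$ has one sign.
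If $\ze\le0$, then $(-\ze_2,\dots,-\ze_{2\ell})$ is a nonnegative
indecomposable zigzag with the opposite $\rt_0$. So let $\ze\ge0$.

Choose $a$ with $\ze^a\ne0$ and $d_a=d$, and a maximal interval $I$ where
$\ze^a>0$. Apply Lemma \ref{MOVE}(i) to $u=\al_a1_I$. Indecomposability gives
$\ze'=\ze$, so $\rt_0(\ze)\le\rt_0(u)=d$.

For the lower bound let $y=\max_x\ze_x$. For each $a$ and $1\le r\le y^a$,
let $I_{a,r}$ be the smallest interval containing $\{x:\ze_x^a\ge r\}$. Its
ends are odd. The zigzag $u=\sum\al_a1_{I_{a,r}}$ satisfies the hypotheses of
Lemma \ref{MOVE}(ii), and again $\ze'=\ze$. Thus
\[
\rt_0(\ze)\ge\rt_0(u)
=\frac12\sum_{I_{a,r}\cap I_{a',r'}\ne\emptyset}(\al_a,\al_{a'})
\ge\frac{y^2}2>0.
\]
Here we used that intervals of the same color meet, and that the other terms
are nonpositive. Since $d$ divides $\rt_0(\ze)$, we get $\rt_0(\ze)=d$.

(ii) Now $\ze_{2\ell+1}=0$. Take $u_x=\min_{y\ge x}\ze_y$ in Lemma
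\ref{MOVE}(i), and $u_x=\max_{y\le x}\ze_y$ in Lemma \ref{MOVE}(ii). In both
cases $u_{2i-1}=u_{2i}$ and $u_{2\ell+1}=0$, so $\rt_t(u)=0$. If $u^a$ jumps
between $2i$ and $2i+1$, then $v^a$ vanishes at $2i$ in the first case and at
$2i+1$ in the second. So the hypotheses hold.
\end{proof}

\subsection{Changing the width}

\begin{proposition}\label{STEP}
Let $N,N'$ have width at most $\ell$. Gluing the least optimal cut at width
$\ell+1$ defines a bijection
\[
\Psi:\ \B_\ell\to\{B\in\B_{\ell+1} : \lev B\le\ell,\ \lev'B\le\ell\}.
\]
It preserves $E$ and all $e_t$ and $e'_t$.
\end{proposition}
\begin{proof}
Let $Y,Y'$ have lengths in $[1,\ell]$ and equal weights. To a swap we attach
the zigzag
\[
\ze_{2i}=\xi_i^{(\ell)},\qquad \ze_{2i-1}=\xi_i^{(\ell+1)}.
\]
Its rises count the strings of $U$. Its falls count the nonempty strings of
$U'$, and $\ze_{2\ell+1}$ counts the empty ones. So every decomposition of
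$\ze$ into two zigzags comes from a decomposition of the swap.

For $k=\ell,\ell+1$, put $\Delta^t_k=\Delta_k+\sum(t_i,\xi_i^{(k)})$. Then
\eqref{Delta} gives, for any $t$-splitting,
\begin{equation}\label{split}
\Delta^t_{\ell+1}(\ze)-\Delta^t_\ell(\ze)=\rt_t(\ze),\qquad
\Delta^t_k(\ze)\ge\Delta^t_k(\ze')+\Delta_k(\ze'').
\end{equation}

Suppose that $(Y,Y')$ is a cut at one of these two widths. By Lemma
\ref{SUB}, every optimal cut is then reached by a closed swap; at width
$\ell$, we include in $U'$ all strings of $Y'$ of length $\ell$. By
\eqref{split}, $\Delta_k$ of a closed swap is at least the sum of $\Delta_k$
over its indecomposable pieces.

\smallskip
\noindent{\em Step 1.} We claim that $(Y,Y')$ is the least optimal cut of a
bridge of width $\ell$ if and only if it is the greatest optimal cut of a
bridge of width $\ell+1$.

Assume the former. By Lemma \ref{MAXP}, the pair glues at width $\ell+1$.
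Consider an indecomposable swap. If $\ze\ge0$, then
$\Delta_{\ell+1}=\Delta_\ell+d>0$. If $\ze\le0$, it lowers the profile at
width $\ell$, so $\Delta_\ell>0$. Since $d$ divides $\Delta_\ell$, we get
$\Delta_{\ell+1}=\Delta_\ell-d\ge0$. Thus the cut is optimal at width
$\ell+1$. Any other optimal cut is reached through nonpositive pieces only,
so this cut is the greatest.

Conversely, assume the latter. The pair glues at width $\ell$ by Lemma
\ref{MAXP}. A nonnegative piece has $\Delta_{\ell+1}\ge d$, so
$\Delta_\ell\ge0$. A nonpositive piece has
$\Delta_\ell=\Delta_{\ell+1}+d>0$. The claim follows.

\smallskip
\noindent{\em Step 2.} Thus $\Psi$ is injective and preserves $E$. Its image
consists of the $B\in\B_{\ell+1}$ whose greatest optimal cut has $z=z'=0$.

For the greatest optimal cut of any $B\in\B_{\ell+1}$, we have
$b_\ell(Y)=\ka+z$. Lemma \ref{MAXP} gives $h_a(\ell,0)\ge0$, so $z$ is
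dominant. Hence $z=0$ or $z\ge\vth$.

Adding $\vth$ to $z$ in any cut changes $E(Y)$ by $\ell+1-(\wt Y,\vth)$. So
the minimum of $E(Y)$ over the cuts with $z\ge\vth$ is
$e_0(B)+\ell+1-\lev B$. Therefore the greatest optimal cut has $z=0$ exactly
when $\lev B\le\ell$. The same holds for $z'$ and $\lev'B$.

\smallskip
\noindent{\em Step 3.} Let $(Y,Y')$ be the common optimal cut of $B$ and
$\Psi(B)$. To prove $e_t(B)=e_t(\Psi(B))$, we must show that $\Delta^t_\ell$
and $\Delta^t_{\ell+1}$ have the same minimum over all swaps.

By optimality, $\Delta_k\ge0$ for both $k$. So by \eqref{split}, passing from
$\ze$ to $\ze'$ in a $t$-splitting increases neither $\Delta_\ell^t$ nor
$\Delta_{\ell+1}^t$. In particular we may assume $\ze\le0$. By Lemma
\ref{ZIG}(ii), $\Delta^t_\ell$ has a minimizer with $\rt_t\le0$, and
$\Delta^t_{\ell+1}$ has a minimizer with $\rt_t\ge0$. These give the two
inequalities between the minima. The claim for $e'_t$ follows by symmetry.
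\end{proof}

\begin{proof}[Proof of Theorem \ref{RSK}]
Iterating $\Psi$ identifies $\B_\ell$ with the bridges of any width $k>\ell$
for which $\lev$ and $\lev'$ are at most $\ell$. It remains to describe
$\B_k$ for large $k$.

An optimal cut has $E(Y)\le E(\emptyset)$, and likewise for $Y'$. So its
lengths are bounded by a constant $C$ independent of $k$. We take $C\ge\ell$,
and large enough to bound the lengths in all rigged configurations for $N$
and $N'$. For $k>2C+1$ and lengths at most $C$, condition \eqref{fit} at
width $k$ says exactly that $Y$ and $Y'$ are rigged configurations.

Conversely, glue two rigged configurations of weight $\ka$. Consider a swap
with $\beta=\ga_0(U')\ne0$. Then $\xi_i^{(k)}=\beta$ for $C<i\le k-C$, and
$\xi_i^{(k)}\ge-\ga_i(Y)$ for all $i$. Hence
\[
\Delta_k^t\ge(k-2C)\beta^2/2-(\ka,\beta)-\sum(t_i,\ga_i(Y))>0
\]
once $k$ is large in terms of $t$. So the minimum is attained with
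$U'=\emptyset$, that is, $e_t(B)=e_t(Y)$. For $t=0$, an optimal cut also has
$z'=-\ga_1(U)\ge0$, so $U=\emptyset$.

Thus $(Y,Y')$ is the only optimal cut. For large $k$, bridges are the same as
pairs of rigged configurations of equal weight, and $\Psi$ does not change
the pair. Letting $k\to\infty$ gives all the assertions.
\end{proof}

\section{From bridges to characters}

\subsection{Demazure operators}
At level $k\in\Z$, the group $W\ltimes P$ acts on Laurent polynomials, with
\[
T_c(X_b)=q^{(b,c)+kc^2/2}X_{b+kc}\qquad(c\in P).
\]
The scalars are Laurent polynomials in a suitable root of $q$. Let $\Pi$ be
the subgroup of elements of length zero, and $\pi_c$ the image of $T_c$ in
$\Pi$. The operators
\[
D_i=(1-X_{-\al_i})^{-1}(1-X_{-\al_i}s_i)\qquad(0\le i\le n)
\]
define $D_w$ for all $w$, where $D_{\pi w}=\pi D_w$ for $\pi\in\Pi$.

For $c\in P_+$, let $\D_{c,k}$ be the level-$k$ operator $D_{w_0T_c}$ on
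$W$-invariant polynomials. It equals $D_{T_{w_0(c)}}$ there, so
$\D_{c,k}\D_{c',k}=\D_{c+c',k}$.

At a fixed level, write $f\sim g$ if $f-g$ lies in the sum of the images of
the $D_i-1$. Levels add under multiplication, and
$D_if\cdot g\sim D_if\cdot D_ig\sim f\cdot D_ig$. So for $W$-invariant $f,g$,
\begin{equation}\label{adj}
\D_{c,k}f\sim\pi_cf,\qquad
\D_{c,k}f\cdot g\sim\pi_c(f\cdot\D_{c^\iota,k'}g).
\end{equation}

Let $f^*(X;q)=f(X^{-1};q^{-1})$. If $\Theta$ is a character of the same level
as $f$, or $\Theta=1$ at level zero, then $[f^*\Theta]$ depends only on the
class of $f$. Indeed,
\[
(D_if)^*(1-X_{-\al_i})=s_if^*-X_{-\al_i}f^*,
\]
while $\Theta$, $\mu_\circ/(1-X_{-\al_i})$ and the constant term at level
zero are $s_i$-invariant. For $\Theta=1$ and for
$\Theta=\sum_\la\Theta_{1,\la}$, this functional is also $\Pi$-invariant.

\smallskip
\noindent{\bf The classical fermionic formula.}
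For a source $N$, let
\[
F_N=\sum_Yq^{E(Y)}\chi_{\wt Y},
\]
summed over all rigged configurations. We use the known formula
\begin{equation}\label{known}
f_b:=q^{b^2/2}P_b(X;q^{-1})=\D_{b,1}(1)=F_{b^{[1]}}.
\end{equation}
The first equality is due to Sanderson and Ion \cite{San,Ion}. For the
second, the level-one Demazure module is the fusion product of the
fundamental ones \cite{FL,KV,VV}. The graded multiplicities of this product
are given by the fermionic form; see \cite{AK,DK1} in the simply-laced case
and \cite[Theorem 1.2]{Lin} in the twisted case.

The next proposition is due to Naoi \cite{Na} in the simply-laced case. We
give a uniform proof. It uses the recursion of \cite{HKOTY} and the quantum
$Q$-system, following the idea of Di Francesco and Kedem \cite{DK2}.

\begin{proposition}\label{DEM}
Let $N$ have width at most $\ell$, and put $\nu_i=N_i-N_{i+1}$. Then
$F_N=\D_{\nu_\ell,\ell}\cdots\D_{\nu_1,1}(1)$.
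\end{proposition}
\begin{proof}
Fix $a$ and write $\om=\om_a$, $\al=\al_a$.

\smallskip
\noindent{\em Operator relations.} We have $\D_{c,1}f_b=f_{b+c}$. By
\eqref{adj}, $\D_{c,k}$ and $\D_{c^\iota,-k}$ are adjoint for the pairing
$[(fg)^*]$. So \eqref{inner} gives
\[
\D_{\om,-1}f_{b+\om}=q^{2(b,\om)+\om^2}\bigl(1-q^{-(b+\om,\al)}\bigr)f_b.
\]
The operator $\D_{c,0}$ and its adjoint are triangular for the dominance
order, so $\D_{c,0}$ is diagonal in the basis $f_b$. For
$\Theta=\sum_\la\Theta_{1,\la}$ we have $[f_b^*\Theta]=1$ and
\[
[(\D_{c,0}f_b)^*\Theta]=[(f_bf_{c^\iota})^*\Theta]=q^{-(b,c)}.
\]
Thus $\D_{c,0}f_b=q^{(b,c)}f_b$. These formulas prove, for $k=0$,
\begin{align}
\D_{c,k}\D_{c',k+1}&=q^{(c,c')}\D_{c',k+1}\D_{c,k},\label{R1}\\
\D_{\om,k-1}\D_{\om,k+1}
&=q^{\om^2}\bigl(\D_{2\om,k}-q_a^{-1}\D_{2\om-\al,k}\bigr).\label{R2}
\end{align}
Each $\D_{c,k}$ is a combination of level-$k$ translations, with rational
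coefficients independent of $k$. Raising the level of all translations by one
is an automorphism of the algebra of difference operators. A difference
operator that vanishes on all $W$-invariants is zero. So \eqref{R1} and
\eqref{R2} hold for all $k$.

\smallskip
\noindent{\em The recursion.} For any finitely supported sequence $\nu$ in
$P$, put
\[
M(\nu)=\sum q^{\frac12\sum(b_i-b_{i-1})^2}\,\chi_{b_\infty}
\prod_{i,a'}\genfrac[]{0pt}{}{(b_i,\al_{a'}^\vee)+m_i^{a'}}{m_i^{a'}}_{q_{a'}}.
\]
The sum is over the eventually constant sequences $b_0=0,b_1,\dots$ in $P_+$
with $m_i=\nu_i+b_{i-1}-2b_i+b_{i+1}\in Q_+$. For dominant $\nu$ it equals
$F_N$.

Let $\mathbf e_i$ be the unit sequences, with $\mathbf e_0=0$. If
$(\nu_i,\al^\vee)\ge1$, then $(b_i,\al^\vee)$ and $m_i^a$ cannot both vanish.
The $q$-Pascal rule at $(i,a)$ then gives
\begin{equation}\label{rec}
M(\nu)-M(\nu-\al\mathbf e_i)
=q^{(\nu_i-\om,\om)}M\bigl(\nu+\om(\mathbf e_{i-1}-2\mathbf e_i+\mathbf e_{i+1})\bigr).
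\end{equation}

\noindent{\em Induction.} For dominant $\nu$, put
$G(\nu)=\cdots\D_{\nu_2,2}\D_{\nu_1,1}(1)$. We prove the following by
induction on $i$. Let $\sigma$ be supported in $[i,\infty)$, and let
$\epsilon$ be zero or a fundamental weight. Then there is a linear map $\phi$
with
\[
\phi(G(\nu))=q^{-(\epsilon,\nu_i)}M(\nu+\sigma-\epsilon\mathbf e_{i-1})
\]
for all dominant $\nu$ supported in $[1,i]$. For $i=1$ this holds because the
$f_b$ form a basis.

Let $\sigma,\epsilon$ be given for $i+1$. For $c\in P_+$, put
$\sigma_c=\sigma-\epsilon\mathbf e_i+c\,\mathbf e_{i+1}$. Let $\phi_c$ and
$\tilde\phi_c$ be the maps given at stage $i$ by $(\sigma_c,0)$ and
$(\sigma_c,\om)$. By \eqref{R1}, $\phi_c=\tilde\phi_c\D_{\om,i-1}$. Put
$\nu'=\nu+\sigma_c+\om(2\mathbf e_i-\mathbf e_{i-1})$, so that
$(\nu'_i,\al^\vee)\ge1$. Then \eqref{R2} and \eqref{rec} give
\begin{align*}
\phi_c\D_{\om,i+1}G(\nu)
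&=q^{-(\om,\nu_i+\om)}\bigl(M(\nu')-M(\nu'-\al\mathbf e_i)\bigr)\\
&=q^{-(\epsilon,\om)}\phi_{c+\om}G(\nu).
\end{align*}
This holds for every $a$. Hence
$\phi_0\D_{c,i+1}=q^{-(\epsilon,c)}\phi_c$, and $\phi_0$ is the required map
for $i+1$.

Finally, take $\sigma=0$ and $\epsilon=0$. By \eqref{known}, $\phi$ fixes
every $f_b$. So $\phi$ is the identity and $G=M$.
\end{proof}

\subsection{One factor}
Write $P_b=\sum_\ka K_{b\ka}\chi_\ka$. By \eqref{known},
$K_{b\ka}=\sum q^{b^2/2-E(Y')}$, summed over the rigged configurations for
$b^{[1]}$ of weight $\ka$. If $b\in P_+^\ell$, all of them have
$\lev Y'\le(b,\vth)\le\ell$. By \eqref{WK},
\begin{equation}\label{tri}
\Bigl[P_{b^\iota}\sum_\ka x_\ka\ch_{\ell,\ka}\Bigr]=\sum_\ka K_{b\ka}x_\ka
\qquad(b\in P_+^\ell).
\end{equation}
The matrix $K$ is unitriangular, so these values determine the $x_\ka$.

In type $A$, the next lemma is a form of the theorem of \cite{SS}. The limit
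in its proof is the one used for the spinon formula in \cite{HKOTY}.

\begin{lemma}\label{LIM}
Let $N$ have width at most $\ell$, and let $\ka\in P_+^\ell$. Then
$[F_N^*\ch_{\ell,\ka}]=\sum q^{-E(Y)}$, summed over the rigged configurations
with $\wt Y=\ka$ and $\lev Y\le\ell$.
\end{lemma}
\begin{proof}
At level $\ell$, the Demazure characters $D_wX_\ka$, with $\ka\in P_+^\ell$
and $w\in W\ltimes Q$, span all Laurent polynomials. Indeed, let $x$ be an
affine weight with $(x,\al_i^\vee)<0$. Then $e^x-D_ie^{s_ix}$ involves only
higher weights in the convex hull of the orbit of $x$, and we use induction
on the height of $x^+-x$, where $x^+$ is the dominant weight of the orbit.

We have $D_wX_\ka\sim X_\ka$. By the Demazure character formula \cite{Kum},
$\D_{2s\rho,\ell}D_{w_0}D_wX_\ka$ tends to $\ch_{\ell,\ka}$ as $s\to\infty$.
So Proposition \ref{DEM} gives
\[
\lim_{s\to\infty}F_{N+(2s\rho)^{[\ell]}}=\sum_\ka x_\ka\ch_{\ell,\ka},
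\qquad x_\ka(q^{-1})=[F_N^*\ch_{\ell,\ka}].
\]

We now compute the limit from the rigged configurations. For bounded energy,
the paths $b_i(Y)$ range over a finite set independent of $s$. Fix
$b=b_\ell(Y)$. Only the number of strings of length $\ell$ depends on $s$,
and their labels contribute $1/(q)_b$ in the limit. The longer strings,
shortened by $\ell$, form a rigged configuration for $b^{[1]}$. By
\eqref{charge} and \eqref{known} they contribute $P_b$, after labels and
colabels are exchanged. The shorter strings form a bridge. So the limit is
\[
\sum_b\frac{P_b}{(q)_b}\sum_{B\in\B_\ell(N,b^{[1]})}q^{E(B)+b^2/2}.
\]
For $b\in P_+^\ell$, Theorem \ref{RSK} turns the inner sum into
$\sum_{\lev Y\le\ell}K_{b,\wt Y}\,q^{E(Y)}$. Now use \eqref{tri}.
\end{proof}

\begin{proof}[Proof of \eqref{main1}]
Consider the part of a pattern between $k_{j-1}$ and $k_j$, with end weights
$c$ and $b$ and without the labels at the ends. Write $k=\ell_j$ and
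$\la=\la_j$. We claim that the sum of $q^{\mathcal E}$ over such parts
satisfying $(A_j)$ is $[P_cP_{b^\iota}\Theta_{k,\la}]$. For $k=1$ this is
\eqref{inner}.

For $k\ge2$, these parts are the bridges in $\B_k(\la^{[1]},N')$, where
\[
N'=b^{[1]}+c^{[k-1]}+(c^\iota)^{[k]}.
\]
Here we use $c+c^\iota\in Q$. By \eqref{EB},
$\mathcal E=E(B)+(b^2+c^2)/2$. Condition $(A_j)$ says that $e_0(B)=\la^2/2$.
By Theorem \ref{RSK} and \eqref{charge}, this means $Y=\emptyset$. So by
Lemma \ref{LIM}, the sum equals
\[
q^{(b^2+c^2)/2}\,[F_{N'}^*\Theta_{k,\la}].
\]
By Proposition \ref{DEM} and \eqref{adj},
$F_{N'}=\D_{c^\iota,k}\D_{c,k-1}f_b\sim f_bf_{c^\iota}$. Since
$f_b^*=q^{-b^2/2}P_{b^\iota}$, the claim follows.

Now apply $\Theta P_c=\sum_b[P_cP_{b^\iota}\Theta]\,P_b/(q)_b$ to each factor
in turn. The factor $1/(q)_b$ at a wall is the sum over its labels.
\end{proof}

\subsection{Isolating the target module}
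\begin{proof}[Proof of \eqref{main2}]
For large $s$, define a source $N$ of width at most $\ell$ by
\[
N_i=2s(p-j)\rho+\delta_{i,k_{j-1}+1}\la_j\qquad(k_{j-1}<i\le k_j).
\]
Let $b\in P_+^\ell$. A bridge in $\B_\ell(N,b^{[1]})$ gives a pattern with
$b_\ell=b$ if we add zero labels at the walls. This map is injective, and
$\mathcal E=E(B)+b^2/2$. Every pattern with $b_\ell=b$ arises for large $s$.
The number of zero labels of each color at each wall of its bridge tends to
infinity with $s$. We express the conditions on a fixed pattern through this
bridge.

Condition $(B)$ involves only bounded $x$. With $x_i=\ga_{\ell+1-i}(Y')$, it
says for large $s$ that $e'_0(B)=b^2/2$. Under Theorem \ref{RSK}, this means
$Y'=\emptyset$.

For $(A_j)$, write $k=k_{j-1}$. The condition says that the minimum of
\begin{equation}\label{local}
\frac12(\la_j-x_{k+1})^2+\frac12\sum_{k+1<i\le k_j}x_i^2
+\sum_{k<i<k_j}\psi_i(x_i-x_{i+1})
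\end{equation}
is $\la_j^2/2$. As in Lemma \ref{SUB}, a minimizer is nonnegative. It
satisfies $x_i\le2s_0\rho$ for an integer $s_0$ depending only on $\la_j$.
We also take $2s_0\rho-\la_j$ dominant, and consider the source
\[
N^j=(\underbrace{2s_0\rho,\dots,2s_0\rho}_{k},\la_j,0,\dots).
\]
For large $s$, the minimum of \eqref{local} equals the minimum of
$E_{N^j}(Y)$ over the cuts with $z\ge0$. One inequality follows by dropping
nonnegative terms. For the other, extend a minimizer $x$ to a profile by
$2s_0\rho$ on the left and by $0$ on the right. This uses only strings with
zero label, at $k$ and $k_j$.

For large $s$, the sequence $t=N-N^j$ is a tilt. Also
$E_N(Y)+\sum(t_i,\ga_i(Y))$ differs from $E_{N^j}(Y)$ by a constant. So the
equality $e_t(B)=e_t(Y)$ in Theorem \ref{RSK} turns $(A_j)$ into a condition
on $Y$ alone:
\begin{equation}\label{AY}
\min_{Z\subset Y}E_{N^j}(Z)=\la_j^2/2.
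\end{equation}

Let $R^s_\ka=\sum q^{E(Y)}$, summed over the rigged configurations for $N$
with $\wt Y=\ka$ and $\lev Y\le\ell$ that satisfy \eqref{AY} for all $j$.
This sum does not depend on $b$. There are finitely many patterns of each
energy, so we have shown that
\[
\lim_{s\to\infty}R^s_b=\sum_{(A),(B),\ b_\ell=b}q^{\mathcal E},\qquad
\lim_{s\to\infty}\sum_\ka K_{b\ka}R^s_\ka=\sum_{(A),\ b_\ell=b}q^{\mathcal E}.
\]
By \eqref{main1}, the last sum is
$[P_{b^\iota}\prod_j\Theta_{\ell_j,\la_j}]$. By complete reducibility, the
product is a combination of the $\ch_{\ell,\ka}$. Formula \eqref{tri} now
shows that its coefficients are $\lim R^s_\ka$.
\end{proof}

\section{Applications, examples}

\subsection{Minimal series of $W$-algebras}
Let $R$ be simply-laced, with Coxeter number $h$. Take $k\ge0$ and $u\ge1$,
and put $r=k+h$, $r'=r+u$. For $\la\in P_+^k$ and $\ka\in P_+^{k+u}$, let
\begin{gather*}
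\varphi(y)=\frac{(r'y-r(\ka+\rho))^2}{2rr'},\\
\mathsf W^{r,r'}_{\la,\ka}=\frac1{(q;q)_\infty^n}
\sum_{w\in W,\ \beta\in Q}\sgn(w)\,
q^{\varphi(w(\la+\rho)+r\beta)-\varphi(\la+\rho)}.
\end{gather*}
For coprime $r,r'$, these are the normalized characters of the minimal series
of the principal $W$-algebra \cite{FKW,Ar}. The unitary series is $u=1$. For
$k=0$, the denominator identity gives the products
\[
\Omega_\sigma:=\mathsf W^{h,v}_{0,\sigma}
=\frac{(q^v;q^v)_\infty^n}{(q;q)_\infty^n}\prod_{\al>0}
(q^{(\sigma+\rho,\al)};q^v)_\infty\,(q^{v-(\sigma+\rho,\al)};q^v)_\infty,
\]
where $v=h+u$. The other characters follow from Theorem \ref{MAIN} and the
winding subalgebras of Kac and Wakimoto \cite{KW}.

\begin{corollary}
The products $\Omega_\sigma$ have nonnegative coefficients. For $k\ge1$,
\[
\mathsf W^{r,r'}_{\la,\ka}=q^{-(\ka-\la)^2/2-u\la^2/2}
\sum_{\sigma\in P_+^u}q^{(1-u)\sigma^2/2}\,\Omega_\sigma(q)\,
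\Xi^\ka_{\la,\sigma}(q^u),
\]
where $\Xi^\ka_{\la,\sigma}$ is the sum of Corollary \ref{COR} for the levels
$k$ and $u$.
\end{corollary}
\begin{proof}
Let $\theta=\sum_{\om\in P_+^1}\Theta_{1,\om}$. Over the subalgebra of loops
in the $u$-th power of the loop variable, a level-one module is integrable of
level $u$. So $\theta$ is a nonnegative combination of the
$\ch_{u,\sigma}(X;q^u)$.

By \eqref{WK} and the Weyl--Kac formula, the coefficient of
$\ch_{k+u,\ka}(X;q^u)$ in $\theta\ch_{k,\la}(X;q^u)$ is
\[
\frac1{(q;q)_\infty^n}\sum_{w,\beta}\sgn(w)\,
q^{u(y^2-(\la+\rho)^2)/2r+(\ka+\rho-y)^2/2},\qquad y=w(\la+\rho)+r\beta.
\]
The exponent differs from $\varphi(y)$ by a constant. So this coefficient is
$q^{(\ka-\la)^2/2}\mathsf W^{r,r'}_{\la,\ka}$. For $k=0$ we get
\[
\theta=\sum_\sigma q^{\sigma^2/2}\Omega_\sigma\ch_{u,\sigma}(X;q^u).
\]
Multiply by $\ch_{k,\la}(X;q^u)$ and apply \eqref{main2}.
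\end{proof}

Here all three weights $\la,\sigma,\ka$ are arbitrary, so the full strength
of \eqref{main2} for $p=2$ is used.

\subsection{Rank one}
Let $R=A_1$, $\ell_1=\ell_2=1$, $\la_1=\la_2=0$ and $\ka=2\om_1$. Then
$b_1=m\om_1$ with $m$ even. Condition $(B)$ says that all colabels at the
wall are positive. So $m\ge2$, the labels are at most $m-1$, and
\[
\Xi^{2\om_1}_{0,0}=\sum_{m=2,4,\dots}\frac{q^{(m^2+(m-2)^2)/4}}{(q;q)_{m-1}}
=q^{1/2}\sum_{j\ \mathrm{odd}}\frac{q^{j^2/2}}{(q;q)_j}.
\]
Up to a power of $q$, this is the Ising character of weight $1/2$. It is the
simplest coset character with a nonzero, nonminuscule $\ka$.

\subsection{Rank two, levels two and two}
Let $R=A_2$, $\ell_1=\ell_2=2$ and $\la_1=\la_2=\vth$. At $i=1$ and $i=3$,
condition $(A)$ forbids the two colors to have a zero label simultaneously.

For $\ka=\vth$, the least energy is $2$. It is attained by
$b_1=b_2=b_3=\vth$, with the labels $(1,0)$ or $(0,1)$ at $i=3$. These are
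the two copies of the adjoint representation in its tensor square.

For $\ka=2\vth$, the patterns of energy at most $3$ that satisfy $(A)$ and
$(B)$ have only zero labels, and $(b_1,b_2,b_3)$ is one of
\[
(\vth,\vth,2\vth),\qquad(\vth,3\om_1,2\vth),\qquad(\vth,3\om_2,2\vth).
\]
Thus $\Xi^{2\vth}_{\vth,\vth}=q^2+2q^3+\cdots$.

\end{document}
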